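\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A zero--infinity law for the $L_p$ dual Minkowski problem]{A zero--infinity law for the number of solutions to the isotropic $L_p$ dual Minkowski problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_n(p,q)$ be the number of nonconstant positive solutions, up to orthogonal maps, of the isotropic $L_p$ dual Minkowski problem in $\R^n$. We find its limit as $n\to\infty$ for every $(p,q)\in\R^2$: the limit is infinite if $p\le0\le q$ and $p\ne q$, and zero otherwise. For $p<0<q$ the growth is at least linear in $n$. We also show that $N_n$ is unbounded near $(0,0)$ for every $n\ge4$, and that it diverges throughout an explicit quadrilateral of exponents of size comparable to $n$.
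\end{abstract}

\maketitle

\section{Introduction}

Minkowski problems ask which measures arise from convex bodies, and whether the measure determines the body. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ} contains the $L_p$ Minkowski problem \cite{Lut} as the case $q=n$ and the dual Minkowski problem \cite{HLYZ} as the case $p=0$. For constant data it reads
\begin{equation}\label{eq:main}
h^{1-p}(h^2+|\nabla h|^2)^{\frac{q-n}2}\det(\nabla^2h+hI)=1,\qquad h>0\ \text{ on }\mathbb S^{n-1}.
\end{equation}
Let $N_n(p,q)$ be the number of nonconstant $C^2$ solutions modulo $O(n)$.

The case $n=2$ is now fully understood. After work of Andrews \cite{And}, Liu and Lu \cite{LL1}, and Li and Wan \cite{LW}, Tao \cite{Tao} computed $N_2(p,q)$ for all exponents. Apart from three exceptional points, $N_2\le1$ when $q-p\le4$, and $N_2$ is about $\sqrt{q-p}$ when $q-p$ is large.

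For $n\ge3$, even deciding whether $N_n=0$ is an open problem; see Hu and Ivaki \cite{HI}. One has $N_n=0$ for $p\ge q$ \cite{HZ,CL}, for $q=n$ and $-n<p<1$ \cite{BCD}, for $1<p<q\le n$ \cite{CL}, for $-n<p\le-1$ and $n-1\le q\le n$ \cite{HI}, for $q=n$ and $p$ slightly below $-n$ \cite{LL2}, and in the polar ranges. If $p>-n$ and $q<n$, every even solution is constant \cite{CHZ,IM}. Apart from the classical families at $(1,n)$, $(-n,-1)$ and $(-n,n)$, the nonuniqueness theorems we know of for $n\ge3$ \cite{CCL,DLL,LL2} all have $q-p>2n$. The linearization of \eqref{eq:main} at $h=1$ is $\Delta+q-p$, and the first nonzero eigenvalue of $-\Delta$ is $n-1$. So for fixed $(p,q)$ one might expect uniqueness once $n$ is large. Our main theorem decides this for every pair of exponents, with no symmetry assumption.

\begin{theorem}\label{thm:main}
Fix $(p,q)\in\R^2$.
\begin{enumerate}
\item If $p\ge q$ or $pq>0$, then $N_n(p,q)=0$ for all large $n$.
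\item If $p<q$ and $pq=0$, then $N_n(p,q)\to\infty$ as $n\to\infty$.
\item If $p<0<q$, then $\liminf_{n\to\infty}N_n(p,q)/n>0$.
\end{enumerate}
\end{theorem}

Part (2) covers the dual Minkowski problem for every $q>0$. Parts (1) and (3) follow from estimates in which the exponents may depend on $n$.

\begin{theorem}\label{thm:quant}\
\begin{enumerate}
\item For each $\Lambda\ge1$ there is $c_\Lambda>0$ such that
\[
N_n(p,q)\ge \frac{c_\Lambda\, n}{q-p}
\]
whenever $n>\Lambda+2$, $p<0<q$, $\Lambda^{-1}\le -p/q\le\Lambda$ and $q-p\le c_\Lambda n/\log n$.
\item Let $\mathcal K$ be a compact subset of $\{(\alpha,\beta):\alpha,\beta>0,\ 2\alpha+\beta<1,\ \alpha+2\beta<1\}$. There is $c>0$ such that $N_n(p,q)\ge c\log n$ whenever $n\ge1/c$ and $(-p,q)\in(n-2)\mathcal K$.
\item If $0<p<q\le\min\{\frac{n-1}2p,\ p+n-3\}$, then $N_n(p,q)=N_n(-q,-p)=0$.
\end{enumerate}
\end{theorem}

By (1), in every dimension $n\ge4$ the number of solutions blows up as $(p,q)$ approaches the origin in a sector, although at the origin all solutions are constant. The quadrilateral in (2) is bounded by the axes and the lines $q-2p=n-2$ and $2q-p=n-2$. For $n=2$ these are the lines $q=2p$ and $2q=p$ of the planar classification, and the quadrilateral is empty. Our multiplicity results are lower bounds; we prove no matching upper bounds.

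The solutions are bodies of revolution. As in \cite{Tao}, we use the polar angle $\eta$ of the boundary point and the logarithm of its derivative, but the planar first integral is no longer available. Instead we shoot from both poles and show that the two shooting curves spiral in opposite directions. Spirals have been used to count solutions elsewhere, for example for Einstein metrics \cite{Boh} and canards \cite{Wec}. In Theorem~\ref{thm:quant}(1) the rotation comes from slow passage through a Hopf bifurcation, and we use the analytic iteration of Neishtadt \cite{Nei}. In Theorem~\ref{thm:quant}(2) it comes from a two-fold singularity of the kind studied by Teixeira \cite{Tei}. All the estimates we need are proved here.

Section~\ref{sec:2} sets up the shooting problem and a counting principle. Section~\ref{sec:3} constructs solutions for small exponents, in the quadrilateral, and on the axes. Section~\ref{sec:4} proves uniqueness and completes the proof of Theorem~\ref{thm:main}.

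\section{Preliminaries}\label{sec:2}

Throughout, $m=n-2\ge1$ and $\sigma=q-p>0$. Positive constants $c,C$ may change from line to line, and $X\asymp Y$ means $cX\le Y\le CX$. For a solution of \eqref{eq:main}, the matrix $\nabla^2h+hI$ is positive definite at a minimum of $h$, hence everywhere, and $h$ is smooth. Passing to the polar body gives $N_n(p,q)=N_n(-q,-p)$; see \cite{HI}.

\subsection{The shooting problem}

Let $h=h(\theta)$ depend only on the distance $\theta$ from the south pole. Put
\[
R=(h^2+h_\theta^2)^{1/2},\quad \eta=\theta+\arctan\frac{h_\theta}h,\quad k=\frac\pi2+\theta-\eta,\quad t=\theta+\eta-\frac\pi2,\quad \lambda=\eta_\theta .
\]
The principal radii are $R^2\lambda/h$ and, with multiplicity $m$, $R\sin\eta/\sin\theta$. Thus \eqref{eq:main} becomes
\begin{equation}\label{eq:lam}
\lambda=h^pR^{-q}\Big(\frac{\sin\theta}{\sin\eta}\Big)^m .
\end{equation}
We consider it in the domain $0<\theta,\eta,k<\pi$. From the definitions,
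\begin{equation}\label{eq:hR}
h=R\sin k,\qquad \dd\log h=\cot k\dd\theta,\qquad \dd\log R=\cot k\dd\eta,\qquad k_\theta=1-\lambda .
\end{equation}
Consequently
\begin{equation}\label{eq:dlam}
\dd\log\lambda=(p\cot k+m\cot\theta)\dd\theta-(q\cot k+m\cot\eta)\dd\eta .
\end{equation}
Since $\sigma\ne0$, the triple $(\theta,\eta,\lambda)$ determines $h$ and $h_\theta$, and hence the solution. A prime will denote $\mathrm d/\mathrm dt$. Then $k'=(1-\lambda)/(1+\lambda)$, and \eqref{eq:dlam} takes the form
\begin{equation}\label{eq:k}
\frac{4k''}{1-k'^2}=\big(\sigma-(p+q)k'\big)\cot k-2m\,\frac{\cos k+k'\cos t}{\sin k+\sin t}.
\end{equation}

For each $a>0$ there is a unique solution that is $C^2$ at the south pole with $h(0)=a$, and it depends continuously on $a$. Indeed,
\[
\int_0^{\eta(\theta)}\sin^ms\dd s=\int_0^\theta h(s)^{-\sigma}\cos^q(\eta(s)-s)\sin^ms\dd s,\qquad h(\theta)=a\exp\int_0^\theta\tan(\eta(s)-s)\dd s,
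\]
is a fixed point equation for $\eta/\theta\in C[0,\theta_0]$ near the constant $a^{-\sigma/(m+1)}$, with Lipschitz constant $O(\theta_0^2)$. By \eqref{eq:lam}, $\lambda\to a^{-\sigma/(m+1)}$ as $\theta\to0$, locally uniformly in $a$.

We call these solutions \emph{southern} when $a\le1$. \emph{Northern} solutions are those regular at $\theta=\pi$ with $h(\pi)\ge1$. The two families are exchanged by the duality
\[
(\theta,\eta,h,R,p,q)\mapsto(\pi-\eta,\pi-\theta,1/R,1/h,-q,-p),\qquad (t,k)\mapsto(\pi-t,k).
\]
A nonconstant solution that is both southern and northern solves \eqref{eq:main} and has $h(0)<1<h(\pi)$. Distinct such solutions are not congruent, since a nonconstant function on $\mathbb S^{n-1}$ has at most one axis of revolution.

\begin{lemma}\label{lem:exist}
If $p<0<q$, southern solutions exist for $-\pi/2<t<\pi$, and northern solutions exist for $0<t<3\pi/2$.
\end{lemma}

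\begin{proof}
Suppose a southern solution ends at $T<\pi$. As $|\eta-\theta|\le\pi/2$, the increasing functions $\theta,\eta$ have limits in $(0,\pi)$. If $k$ also does, then $\lambda$ has a finite positive limit and the solution continues. If $k\to0$, then $h$ eventually increases and $R\to\infty$. So $\lambda\to0$ and $k$ eventually increases, which is absurd. If $k\to\pi$, then $R$ eventually decreases and $h\to0$. So $\lambda\to\infty$ and $k$ eventually decreases, which is also absurd. The northern case is dual.
\end{proof}

\subsection{Solutions starting close to the origin}

\begin{lemma}\label{lem:corner}
Let $p<0<q$ and $-p(1+q)<mq$. Put $(x_*,\lambda_*)=\big(\frac{\sigma}{m+q},\frac{m+p}{m+q}\big)$. For every $\epsilon>0$ there are a southern solution and $\theta_0\in(0,\epsilon)$ such that $k<\pi/2$ on $(0,\theta_0]$ and $(k/\theta,\lambda)$ is within $\epsilon$ of $(x_*,\lambda_*)$ at $\theta_0$.
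\end{lemma}

\begin{proof}
Let $a\to0$. Constants may depend on $m,p,q$. Note that $m+p>0$.

\emph{Step 1.} As long as $h<1$ we have $k<\pi/2$: this holds near the pole, and $k=\pi/2$ would give $\lambda=h^{-\sigma}>1$. Let $\theta_1\le\pi/4$ be maximal with $h\le2a$ on $[0,\theta_1]$. Then $\int_0^{\theta_1}\cot k\dd\theta\le\log2$, so $\int_0^{\theta_1}k^{-1}\dd\theta\le2$. Hence $k\ge\theta_1/8$ on a subset of $[\theta_1/2,\theta_1]$ of measure at least $\theta_1/4$. There $\lambda\ge ca^{-\sigma}\theta_1^{m+q}$ by \eqref{eq:lam}. Since $\int\lambda\dd\theta\le\pi$, we get $\theta_1^{m+q+1}\le Ca^\sigma$. By the hypothesis,
\begin{equation}\label{eq:small}
\theta_1\to0,\qquad a^p\theta_1^m\le Ca^{(mq+p(1+q))/(m+q+1)}\to0 .
\end{equation}

The function $k-\theta$ decreases. If it exceeded $2\theta_1$ at $\theta_1$, we would have $\log 2=\int_0^{\theta_1}\cot k\dd\theta<1/2$. Thus $x:=k/\theta\le3$ for $\theta\ge\theta_1$. For such $\theta$ below a small constant, with a dot for $\mathrm d/\mathrm d\log\theta$,
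\begin{equation}\label{eq:LV}
\dot x=1-\lambda-x,\qquad \frac{\dot\lambda}\lambda=\frac{p-q\lambda}x+m+O\big(\theta^2(1+\lambda)\big).
\end{equation}
Also $\mathrm d(R^q)=qh^{p-1}(\sin\theta/\sin\eta)^m\dd h$. Integrate this from the point where $\eta=\pi/4$, which precedes $\theta_1$ and has $R\le3a$. By \eqref{eq:small}, $R(A\theta_1)\to0$ for every fixed $A$.

\emph{Step 2.} We claim that $(x,\lambda)$ enters a fixed compact subset of $(0,\infty)^2$ at an angle tending to $0$. For a large constant $L$, \eqref{eq:LV} gives $\dot\lambda\le-q\lambda^2/4$ when $\lambda\ge L$. So $\lambda\le L$ after a bounded increase of $\log\theta$. Then, for a small constant $c_0\le1/4$, we have $\dot\lambda\le-\lambda$ while $x\le c_0$, and $\dot x\ge1/4$ if also $\lambda\le1/2$. Hence there is $\theta_2\le C\theta_1$ at which $x\ge c_0$ and $\lambda\le L$. By Step 1, $R(\theta_2)\to0$.

Fix $\ell\in(0,1/2]$ with $\sigma\ell/c_0\le(m+p)/2$. If $\lambda(\theta_2)\ge\ell$, the claim holds. Otherwise, as long as $\lambda\le\ell$ and $\theta$ is small, we keep $x\ge c_0$, and
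\[
\lambda\asymp\Pi:=R^{-\sigma}\theta^{m+p},\qquad \dot R/R\le\lambda/c_0,\qquad \dot\Pi\ge\tfrac12(m+p)\Pi .
\]
It follows that $\int\lambda\dd\log\theta\le C$, so $R\le CR(\theta_2)$ and $\theta^{m+p}\le CR(\theta_2)^\sigma$. Thus $\lambda$ reaches $\ell$ at an angle tending to $0$, which proves the claim.

\emph{Step 3.} Drop the error term in \eqref{eq:LV}. Volterra's function $V=m(x-x_*\log x)+\lambda-\lambda_*\log\lambda$ is proper on $(0,\infty)^2$ and satisfies
\[
x\dot V=-m(x-x_*)^2-q(\lambda-\lambda_*)^2 .
\]
So $(x_*,\lambda_*)$ attracts compact sets uniformly. The lemma follows from Step 2 and continuous dependence on a bounded interval of $\log\theta$.
\end{proof}

\subsection{A counting principle}

Fix $t_0\in(0,\pi)$, and call $(k(t_0),k'(t_0))\in\R^2$ the \emph{data} of a solution. The solution $h\equiv1$ has data $B=(\pi/2,0)$.

\begin{proposition}\label{prop:count}
Let $p<0<q$, and let $D\subset\R^2\setminus\{B\}$ be compact and convex. Let $k_-$ be a southern and $k_+$ a northern solution, both with data in the interior of $D$, such that $k_-<\pi/2$ on $(-\pi/2,t_0]$ and $k_+<\pi/2$ on $[t_0,3\pi/2)$. Suppose that $k-k_-$ has at least $Z$ zeros in $(-\pi/2,t_0]$ for every southern solution $k$ with data on $\partial D$. Then $N_n(p,q)\ge Z/2-4$.
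\end{proposition}

\begin{proof}
Let $P_\pm$ be the data of $k_\pm$. Decrease $a$ from $1$ until the data of the southern solution $k_a$ first reach $D$. They trace a simple arc $\gamma_-$ from $B$ to $\partial D$. Define $\gamma_+$ in the same way from northern solutions.

For these values of $a$, the vector $(k_a-k_-,k_a'-k_-')$ never vanishes. Near $t=-\pi/2$ it lies in the first quadrant, uniformly in $a$. As $t$ increases, its argument crosses $\pi/2+\pi\mathbb Z$ only downwards. At $t_0$ the argument is therefore in $(-\pi/2,\pi/2)$ for $a=1$, and at most $\pi/2-Z\pi$ at the other end of $\gamma_-$. So the argument about $P_-$ changes along $\gamma_-$ by $W_-\le-(Z-1)\pi$.

The same reasoning in reversed time shows that the argument about $P_+$ changes along $\gamma_+$ by at least $-\pi$. As $\gamma_+$ misses the segment $P_-P_+$, the change $W_+$ of its argument about $P_-$ is at least $-3\pi$. Thus $W_+-W_-\ge(Z-4)\pi$.

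Each common point of $\gamma_\pm$ other than $B$ gives a nonconstant solution that is both southern and northern. We may assume there are finitely many common points $B=Q_0,\dots,Q_J$, ordered along $\gamma_+$. The subarcs of $\gamma_+$ and $\gamma_-$ joining $Q_i$ to $Q_{i+1}$ form a Jordan curve, which winds at most once about $P_-$. So do the two subarcs from $Q_J$ to $\partial D$ together with an arc of $\partial D$, unless $Q_J\in\partial D$. Hence $|W_+-W_-|\le2\pi(J+2)$, and $J\ge Z/2-4$.
\end{proof}

\section{Multiplicity}\label{sec:3}

\subsection{Small exponents}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(1)]
Constants depend only on $\Lambda$. Put
\[
\delta=\frac\sigma{2m},\qquad \eps^2=\frac{2\delta}m,\qquad \omega=\max\{\delta,\eps\},\qquad \rho=\frac{p+q}\sigma .
\]
Then $\eps^2\le\delta$ and $|\rho|\le\frac{\Lambda-1}{\Lambda+1}$. By taking $c_\Lambda$ small we make $\omega$ as small as we wish and ensure $\Lambda+\sigma<m$. So Lemma~\ref{lem:corner} applies to both $(p,q)$ and $(-q,-p)$.

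For $0<t<\pi$ let $s=\log\tan(t/2)$, $z=\cos t=-\tanh s$ and $k=\delta u\sin t$. A dot now denotes $\mathrm d/\mathrm ds=-(1-z^2)\,\mathrm d/\mathrm dz$. With $Lu=\dot u+zu$ we have $k'=\delta Lu$, and \eqref{eq:k} becomes
\[
\mathcal R[u]:=\Phi(z,u,\delta Lu)-\eps^2\frac{\mathrm d}{\mathrm ds}Lu=0,
\]
where, with $S=(\sin k)/k$,
\[
\Phi(z,u,y)=(1-y^2)\Big[\frac{(1-\rho y)\cos k}{uS}-\frac{\cos k+zy}{1+\delta uS}\Big].
\]
As $k^2=\delta^2u^2(1-z^2)$, the function $\Phi$ is holomorphic near $\{|z|\le2,\ |u-1|\le\frac12,\ |y|\le\frac12\}$. There it differs in $C^2$ by $O(\delta)$ from $(1-y^2)\big((1-\rho y)/u-1-zy\big)$. In particular,
\begin{equation}\label{eq:Phi}
\Phi=O(\delta),\quad\Phi_u=-1+O(\delta),\quad \Phi_y=-\rho-z+O(\delta)\qquad\text{if }|u-1|+|y|=O(\delta).
\end{equation}

\emph{Step 1: an approximate solution.} Let $u_0=1$ and $u_{j+1}=u_j+w_j$, where $w_j=\mathcal R[u_j]$. Fix a large constant $A$, and let $M_j$ be the supremum of $|w_j|$ on the disc $|z|<2-Aj\omega$. Then $M_0=O(\delta)$. On the next disc, Cauchy's estimates give $\delta|Lw_j|+\eps^2|\frac{\mathrm d}{\mathrm ds}Lw_j|\le CM_j/A$. By induction, \eqref{eq:Phi} applies to every iterate and
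\[
M_{j+1}\le(C\delta+C/A)M_j\le M_j/2 .
\]
Stop at $j=\lfloor1/(2A\omega)\rfloor$. We obtain $u_*$, holomorphic for $|z|<3/2$ and real for real $z$, with
\[
|u_*-1|+\delta|Lu_*|\le C\delta,\qquad |\mathcal R[u_*]|\le r^2,\qquad r=e^{-c_0/\omega},
\]
for a constant $c_0>0$. We may assume $r\le\eps^{10}$. This is clear if $\omega=\eps$. If $\delta>\eps$, then $\eps>1/n$, while $1/\delta\ge(\log n)/c_\Lambda$.

For a solution $u$, the difference $w=u-u_*$ satisfies
\begin{equation}\label{eq:w}
\eps^2\ddot w+\delta b\dot w+Kw=f,
\end{equation}
where $b=2z/m-\Phi_y$ and $K=-\Phi_u-\delta z\Phi_y-\eps^2(1-z^2)$ are evaluated along $u_*$. By \eqref{eq:Phi} and Cauchy's estimates,
\[
b=\rho+(1+2/m)z+O(\delta),\qquad K=1+O(\delta)\qquad\text{in }C^1[-1,1].
\]
Write $\|w\|^2=Kw^2+\eps^2\dot w^2$. Then $|f|\le r^2+C\eps^{-2}\|w\|^2$ while $\|w\|\le\eps^2$. As a function of $s$, $b$ has a single zero $s_0$, with $|s_0|\le C$. It is positive before $s_0$ and negative after, and $|b|\asymp\min\{1,|s-s_0|\}$. Let $t_0$ correspond to $s_0$.

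\emph{Step 2: the solutions $k_\pm$.} The equation $\Phi(1,u,\delta u)=0$ has the root $u=(1+\rho\delta)^{-1}$. By \eqref{eq:Phi}, this root is within $2r^2$ of the value of $u_*$ at $z=1$. In the present variables, Lemma~\ref{lem:corner} gives southern solutions for which $(u,\dot u)$ is arbitrarily close to $((1+\rho\delta)^{-1},0)$ at arbitrarily negative times. Hence there is a southern solution $u_-$ for which $w=u_--u_*$ has $\|w(s_1)\|\le r$, with $s_1$ as negative as we wish.

By \eqref{eq:w},
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm ds}\|w\|^2=-2\delta b\dot w^2+\dot Kw^2+2f\dot w,\qquad |\dot K|\le C\delta .
\end{equation}
Choose a constant $\mu\in(0,1)$ with $b\ge2\mu$ for $s\le s_0-1$, and put $e=\|w\|^2+\mu\eps^2w\dot w\asymp\|w\|^2$. Since $\eps^2\le\delta$, for $s\le s_0-1$ we have
\[
\dot e\le-\delta b\dot w^2-\tfrac\mu2w^2+f(2\dot w+\mu w)\le-ce+C\eps^{-1}|f|\sqrt e .
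\]
On $[s_0-1,s_0]$, \eqref{eq:energy} gives $\frac{\mathrm d}{\mathrm ds}\|w\|\le C\delta\|w\|+|f|/\eps$. While $\|w\|=O(r)$, we have $|f|/\eps=O(\eps^7r)$. A continuity argument yields $\|u_--u_*\|\le C_1r$ on $[s_1,s_0]$. In particular $k_-<\pi/2$ up to $t_0$.

In reversed time the same argument gives a northern solution $u_+$ with $\|u_+-u_*\|\le C_1r$ at $s_0$ and $k_+<\pi/2$ from $t_0$ on. Let $D$ be the ellipse of data defined by $\|u-u_*\|\le2C_1r$ at $s_0$.

\emph{Step 3: counting zeros.} Put $\ell=c_1/(m\eps)$ with a small constant $c_1$, and take $s_1<s_0-1-\ell$. Let $u$ have data on $\partial D$, and now let $w=u-u_-\not\equiv0$. While $\|w\|\le\sqrt r$, it solves \eqref{eq:w} with $|f|\le C\eps^{-2}\sqrt r\|w\|\le C\eps^3\|w\|$. Then \eqref{eq:energy} gives $|\frac{\mathrm d}{\mathrm ds}\log\|w\||\le m|b|+1$. For small $c_1$,
\[
\int_{s_0-\ell}^{s_0}(m|b|+1)\dd s\le Cm\min\{\ell,\ell^2\}+\ell\le\frac{Cc_1}\omega\le\frac{c_0}{4\omega}.
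\]
So $\|w\|\le Cr^{3/4}<\sqrt r$ on all of $[s_0-\ell,s_0]$. On this interval $\delta|b|/\eps\le Cc_1$. Hence the angle $\phi$ of the vector $(\eps\dot w,w)$ satisfies
\[
\eps\dot\phi=\cos^2\phi+K\sin^2\phi+\frac{\delta b}\eps\sin\phi\cos\phi+O(\eps^3)\ge\frac12 .
\]
Thus $w$ has at least $\ell/(2\pi\eps)-1=c_1m/(2\pi\sigma)-1$ zeros. Since $m/\sigma$ is large, Proposition~\ref{prop:count} gives $N_n(p,q)\ge cn/\sigma$.
\end{proof}

\subsection{The quadrilateral}

Here $p=-\alpha m$ and $q=\beta m$ with $(\alpha,\beta)\in\mathcal K$. Constants depend only on $\mathcal K$, and $m$ is large. With $E=m^{-1}\log\lambda$, equation \eqref{eq:dlam} reads
\begin{equation}\label{eq:FG}
\dd E=F\dd\theta-G\dd\eta,\qquad F=\cot\theta-\alpha\cot k,\qquad G=\cot\eta+\beta\cot k .
\end{equation}
On $\{0<k<\theta<\pi/2\}$ use the coordinates $P=\tan k/\tan\theta$ and $Q=\tan k\tan(\theta-k)$. They range over $\{P,Q>0,\ P+Q<1\}$, and $\tan^2k=PQ/(1-P-Q)$. We have $F=f\cot k$ and $G=g\cot k$, where $f=P-\alpha$ and $g=\beta-Q$. Differentiation gives
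\begin{equation}\label{eq:PQ}
\tfrac12\sin2k\dd\log P=A_1\dd\theta-\dd\eta,\qquad \tfrac12\sin2k\dd\log Q=\dd\theta-A_2\dd\eta,
\end{equation}
with $A_1=\frac{1-P-2Q}{1-Q}$ and $A_2=\frac{1-2P-Q}{1-P}$.

Let $\mathcal O$ be the point where $(P,Q)=(\alpha,\beta)$, and let $t_0,k_0$ be the values of $t,k$ there. The inequalities defining the quadrilateral give $0<A_1,A_2<1$ at $\mathcal O$. So by \eqref{eq:PQ}, in a fixed neighborhood of $\mathcal O$,
\begin{equation}\label{eq:signs}
\partial_\theta F,\ \partial_\eta G\ge c,\qquad \partial_\eta F,\ \partial_\theta G\le-c,\qquad t_0-t=\kappa_1F+\kappa_2G,
\end{equation}
with functions $\kappa_1,\kappa_2\asymp1$. The last relation holds because $A_1A_2<1$ makes $\theta$ and $\eta$ decreasing in both $F$ and $G$.

\begin{lemma}\label{lem:slide}
There is a southern solution $k_-$, with $k_-<\pi/2$ up to $t_0$, such that $|k-k_0|+|E|^{1/2}\le Cm^{-1/3}$ at $t_0$ and $F,G\ge-Cm^{-1/3}$ for $t_0-c\le t\le t_0$.
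\end{lemma}

\begin{proof}
Lemma~\ref{lem:corner} gives a southern solution and a small $\theta_0$ at which $|\log\lambda|\le C$ and $(P,Q)$ is close to $(x_*,0)$, where $x_*=\frac{\alpha+\beta}{1+\beta}\in(\alpha,\frac12)$. From this point $(P,Q)$, follow the reduced equation $\mathrm d\eta/\mathrm d\theta=f/g$. In the parameter for which $\dot\theta=\frac12g\sin2k$, it reads
\[
\dot P=P(A_1g-f),\qquad \dot Q=Q(g-A_2f).
\]
On the line $2P+Q=1$ one finds $2\dot P+\dot Q=P(2\alpha+\beta-1)<0$. Hence, for small $c_0$, the region $\{f>0,\ 0<g<\beta,\ 2P+Q<1-c_0\}$ is forward invariant. In it, $k\asymp\theta\le\pi/2-c$. The ratio $v=f/g$ satisfies $\dot v=PA_1-(P-Q)v-QA_2v^2$, which is positive for small $v$ and negative for large $v$. So $f\asymp g$. Since $\theta$ increases and is bounded, $g\to0$. Mark this reduced solution, as a function of $\theta$, with a bar.

Let $H(\theta,k)=\log\sin\eta-\beta\log\sin k$, so that $\partial_kH=-G$. Put $Y=E+H$ along the southern solution and $\bar Y=H(\theta,\bar k)$. By \eqref{eq:FG},
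\begin{equation}\label{eq:Y}
(Y-\bar Y)_\theta=-(\alpha+\beta)(\cot k-\cot\bar k).
\end{equation}
We claim that, for a large constant $L$, the bounds $m|E|<L$ and $m|Y-\bar Y|<2L$ persist from $\theta_0$ until $\bar g$ first equals $m^{-1/3}$. While they hold, $|H(\theta,k)-H(\theta,\bar k)|\le3L/m$. As $|\partial_kf|+|\partial_kg|\le C/k$, continuity gives $k/\bar k=1+O(m^{-2/3})$, and so $f/\bar f$ and $g/\bar g$ are $1+O(m^{-1/3})$. If $mE=\pm L$, then $E_\theta=F-\lambda G$ has sign $\mp$. If $m(Y-\bar Y)=\pm2L$, then $k-\bar k$ has sign $\mp$, and so does \eqref{eq:Y}. The claim follows.

Thus $F,G>0$ until the solution comes within $Cm^{-1/3}$ of $\mathcal O$, with $|E|\le L/m$. At that moment $0<t_0-t\le Cm^{-1/3}$ by \eqref{eq:signs}. On the remaining interval, use $0<\theta',\eta'<1$ and \eqref{eq:FG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(2)]
Duality exchanges $\alpha$ with $\beta$, $F$ with $-G$, and $E$ with $-E$. So Lemma~\ref{lem:slide} also gives a northern solution $k_+$. Let $r=m^{-1/5}$, and let $D$ be the rectangle of data $|k-k_0|\le r$, $|E|\le r^2$. Its interior contains the data of $k_\pm$.

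Follow a solution backwards from $t_0$, with a dot for $-\mathrm d/\mathrm dt$:
\begin{equation}\label{eq:back}
\dot\theta=-\frac1{1+\lambda},\qquad\dot\eta=-\frac\lambda{1+\lambda},\qquad \dot E=\frac{\lambda G-F}{1+\lambda}.
\end{equation}
Define its \emph{size} as the distance from $(\theta,\eta)$ to $\mathcal O$ plus $|E|^{1/2}$. Suppose that at some $t\le t_0$ we have $E\le-r_1^2$ and size at most $r_2$, where $m^{-3/10}\le r_1\le r_2\le m^{-1/10}$.

While $E\le-m^{-3/4}$ we have $\lambda\le\exp(-m^{1/4})$, so $\dot F\le-c$ and $\dot E=-F+O(\lambda)$. Hence $E$ reaches $-m^{-3/4}$ within time $Cr_2$. It has then risen by at least $r_1^2/2$, which forces $F\le-cr_1$ at that moment. Since $t\le t_0$, \eqref{eq:signs} gives $G\ge cr_1$. By \eqref{eq:back}, $\dot E\ge cr_1$ for a further time $cr_1$. So the solution passes a point where $F\le-cr_1$, and then reaches $E\ge(cr_1)^2$ with size at most $Cr_2$. Symmetrically, starting from $E\ge r_1^2$, it passes a point where $G\le-cr_1$, and then reaches $E\le-(cr_1)^2$ with size at most $Cr_2$.

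For fixed $t$, \eqref{eq:signs} shows that $F$ increases and $G$ decreases with $k$. As $r_1\gg m^{-1/3}$, Lemma~\ref{lem:slide} implies that $k<k_-$ where $F\le-cr_1$, and that $k>k_-$ where $G\le-cr_1$.

Now take data on $\partial D$. If $|E|=r^2$, we can start this process with $r_1\asymp r_2\asymp r$. If $|k-k_0|=r$, then $F$ and $G$ have opposite signs and modulus at least $cr$. So $|\dot E|\ge cr$ for a time $cr$, and again we can start with $r_1\asymp r_2\asymp r$. The process can be repeated $c\log m$ times before $r_1$ or $r_2$ leaves the allowed range. Thus $k-k_-$ has at least $c\log m$ zeros, and Proposition~\ref{prop:count} applies.
\end{proof}

\subsection{The axes}

\begin{proposition}\label{prop:axis}
For each fixed $\sigma>0$, $N_n(-\sigma,0)\to\infty$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:corner} does not apply when $q=0$, so we match southern and northern solutions at a minimum of $k$. Let $m\to\infty$. Put $\chi=\eta-\pi/2=\theta-k$ and
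\[
g=\frac1m(\lambda-\log\lambda-\sigma\log\sin k).
\]
Then $\lambda\le2mg$, and \eqref{eq:dlam} gives
\begin{equation}\label{eq:g}
(\log\lambda)_\theta=m\cot\theta+m\lambda\tan\chi-\sigma\cot k,\qquad \dd g=-(\cot\theta+\lambda\tan\chi)\dd k .
\end{equation}
Call $\{k\le4\sigma\theta/m\}$ the \emph{layer}. Outside it, for $\theta\le\pi/4$ and $\chi\ge0$,
\begin{equation}\label{eq:out}
(\log\lambda)_\theta\ge\frac m{2\theta}+m\lambda\tan\chi .
\end{equation}

\emph{Step 1: bounces.} Consider a solution at a point of the layer with $g\ge c$ and $m^{-1}\le\theta\le Cm^{-1/3}$. While $g\ge c/2$, the condition $\frac12\le\lambda\le2$ forces $k$ to be exponentially small in $m$, so $(\log\lambda)_\theta$ is negative and exponentially large. For other values of $\lambda$ we have $|k_\theta|\ge\frac12$. Hence, in either direction, $\theta$ and $k$ have total variation $O(\theta/m)$ inside the layer. By \eqref{eq:g}, $g$ changes by $O(1/m+g\theta^2)$, so $k$ cannot reach $0$. The passage through the layer therefore contains exactly one critical point of $k$, a nondegenerate minimum. We call it a \emph{bounce}. The pair $(\theta,g)$ at a bounce determines the solution.

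\emph{Step 2: northern solutions.} Let $h(\pi)=A\in[A_0,\exp(m^{1/3})]$, where $A_0>2$ is a large constant, and let $M(x)=\int_x^\pi\sin^ms\dd s$. Decrease $\theta$ from $\pi$ to $\pi/4$. As long as $h\ge A/2$, we have $k<\pi/2$, because $k=\pi/2$ would give $\lambda<1$. So $h\le A$, and \eqref{eq:lam} gives
\[
A^{-\sigma}\le M(\eta)/M(\theta)\le(2/A)^\sigma .
\]
Since $M(x+y)\le M(x)\cos^my$ for $\pi/2\le x\le x+y\le\pi$, this yields $\eta\le\max\{\theta,\pi/2\}+o(1)$. By \eqref{eq:hR}, $A/h\le\sqrt2+o(1)$, so these bounds hold down to $\theta=\pi/4$. There the Gaussian tail estimate for $M$ gives $\chi\asymp(m^{-1}\log A)^{1/2}$, and $m^{-1}\log\lambda=\log\sin\theta+o(1)$.

As $\theta$ decreases further, $\lambda$ decreases by \eqref{eq:out} until the layer is reached. So $\chi$ is constant up to an exponentially small error, and $\int\cot k\dd\theta=O(\log m)$. By \eqref{eq:g} and Step 1, the solution has a bounce with $\theta=(1+o(1))\chi$ and $g=\log(1/\theta)+o(1)$. As $A$ varies, these bounces trace a path $\Gamma_+$ in the strip $\frac14\log m\le g\le\frac23\log m$. It runs from $\theta\le K_0m^{-1/2}$ to $\theta\ge cm^{-1/3}$, for some constant $K_0\ge1$.

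\emph{Step 3: approach to a bounce.} Suppose $\lambda\ge1$ and $c\theta_0\le k\le\theta_0$ at some $\theta_0\in[m^{-1/2},2m^{-2/5}]$. By \eqref{eq:out}, $\lambda\ge(\theta/\theta_0)^{m/2}$ until the layer is reached, so this happens at $\theta=(1+o(1))\theta_0$. Meanwhile $\chi$ increases by at least $c\theta_0/2$, and $\mathrm d\lambda\ge(\frac m{2\theta}+m\lambda\tan\chi)\dd\chi$. On entry, therefore, $\lambda\ge cm$ and $\lambda\ge\exp(cm\theta_0^2)$.

The next bounce thus has $\theta=(1+o(1))\theta_0$ and $g\ge c$. It has $g\ge\log m$ if $\theta_0\asymp m^{-2/5}$. If instead $\theta_0\le Cm^{-1/2}$ and $\lambda(\theta_0)\le Cm$, then \eqref{eq:g} and Gronwall's inequality give $g\le C$.

\emph{Step 4: departure from a bounce.} Consider a bounce $(\theta_1,g_1)$ with $\theta_1\ge m^{-1/2}$, $g_1\ge c$ and $\theta_1e^{g_1}\le m^{-2/5}$. On leaving the layer, $m^{-1}\log\lambda=-g_1+o(1)$. While $\lambda\le\frac12$, we have $k_\theta\ge\frac12$. So the solution stays outside the layer, $\int\cot k\dd\theta=O(\log m)$, and $\int\lambda\dd\theta=O(\theta/m)$ by \eqref{eq:out}. Hence
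\[
\chi=(1+o(1))\theta_1,\qquad m^{-1}\log\lambda=\log(\theta/\theta_1)-g_1+o(1).
\]
It follows that $\lambda$ reaches $\frac12$, and then $1$ by \eqref{eq:out}, at $\theta_0=(1+o(1))\theta_1e^{g_1}$. There $c\theta_0\le k\le\theta_0$, so Step 3 applies. All crossings of $\lambda=1$ are transversal, so the next bounce depends continuously on $(\theta_1,g_1)$.

\emph{Step 5: southern solutions.} While $\eta\le\pi/2$ and $\theta\le\pi/4$, we have $|\cot k|\le\cot\theta$. So the solution continues, and the logarithmic derivative of $h^{-\sigma}\sin^m\theta$ lies between $m/(2\theta)$ and $2m/\theta$. By \eqref{eq:lam},
\[
\int_0^\eta\sin^ms\dd s\asymp\frac\theta mh^{-\sigma}\sin^m\theta .
\]
Since $h\le Ca$ while $\eta\le\pi/4$, it follows that $\eta$ reaches $\pi/4$, and then $\pi/2$, at angles tending to $0$ with $a$. Call the latter angle $\theta_0(a)$. There $k=\theta_0$ and $\lambda\asymp\sqrt m/\theta_0$. As $\theta_0(1)=\pi/2$, there is an interval of values $a<1$ on which $\theta_0$ runs continuously from $2K_0m^{-1/2}$ to $m^{-2/5}$, staying between these values.

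Fix $J$. We claim that, for large $m$ and each $j\le J$, there is a path $\Gamma_j$ of $j$th bounces of southern solutions, counted from $\eta=\pi/2$, with these properties:
\begin{itemize}
\item it lies in $\{K_0m^{-1/2}<\theta<2m^{-2/5},\ g\ge c_j\}$;
\item it starts at a point with $\theta\le C_jm^{-1/2}$ and $g\le C_j$;
\item it ends at a point with $g\ge\log m$.
\end{itemize}
Step 3 gives $\Gamma_1$. To obtain $\Gamma_{j+1}$, stop $\Gamma_j$ when $\theta e^g$ first equals $m^{-2/5}$, and apply Steps 4 and 3.

For large $m$, the paths $\Gamma_j$ and $\Gamma_+$ cross a common rectangle in the two different directions, so they meet. A common point gives a solution that is both southern and northern, and for which $k$ has exactly $j$ local minima in $\{\eta>\pi/2,\ \theta<\pi/4\}$. These $J$ solutions are distinct, so $N_n(-\sigma,0)\ge J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:4}

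It remains to prove uniqueness, now for arbitrary solutions of \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:quant}(3)]
Put $R=(h^2+|\nabla h|^2)^{1/2}$, $\gamma=h/R$, $s^2=1-\gamma^2$, $w=\nabla^2h+hI$ and $W=w/R$. Use an orthonormal frame with $\nabla h=|\nabla h|e_1$. Let
\[
V_1=h^{p+1}R^{-2}\nabla h,\qquad V_2=h^pw^{-1}\nabla h=hR^{q-n}(\operatorname{cof}w)\nabla h .
\]
Since $R\nabla R=w\nabla h$ and $\operatorname{cof}w$ is divergence free,
\begin{align*}
h^{-p}\gamma^j\dv(\gamma^{-j}V_1)&=\gamma\tr W+(j-2)\gamma s^2W_{11}-(n-1)\gamma^2+(p+1-j)s^2,\\
h^{-p}\gamma\dv(\gamma^{-1}V_2)&=(n-1)\gamma^2+qs^2-\gamma\tr W^{-1}.
\end{align*}
Set $b=q/p>1$. Consider the Lipschitz field $V=\gamma^{-1}\big(\min\{\gamma^{-2},b\}V_1-V_2\big)$, and let $\mathcal D=h^{-p}\gamma\dv V$.

Almost everywhere on $\{\gamma^{-2}\le b\}$, the case $j=3$ and the inequality $\tr(W/\gamma+\gamma W^{-1})\ge2(n-1)$ give
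\[
\mathcal D\ge s^2\big[W_{11}/\gamma+n-1-q+(p-2)\gamma^{-2}\big]\ge s^2W_{11}/\gamma .
\]
For the last step, the affine function $n-1-q+(p-2)x$ is nonnegative at $x=1$ and $x=b$ by hypothesis.

On $\{\gamma^{-2}>b\}$, the case $j=1$ and the inequalities $(W^{-1})_{ii}\ge1/W_{ii}$ give
\begin{align*}
\mathcal D/\gamma&=b(\tr W-s^2W_{11})+\tr W^{-1}-(n-1)(b+1)\gamma\\
&\ge2\sqrt b\,(n-2+\gamma)-(n-1)(b+1)\gamma .
\end{align*}
The last expression is affine in $\gamma$ and positive at $\gamma=0$. At $\gamma=b^{-1/2}$ it equals $\sqrt b\,(1-\gamma)[(n-1)(1+\gamma)-2]$, which is also positive.

Thus, almost everywhere, $\dv V\ge0$, with strict inequality where $\nabla h\ne0$. As $\dv V$ has integral zero, $h$ is constant. The statement for $(-q,-p)$ follows by polarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\ge q$ all solutions are constant \cite{HZ,CL}. If $p<q$ and $pq>0$, Theorem~\ref{thm:quant}(3) applies to $(p,q)$ or to $(-q,-p)$ once $n$ is large. This proves (1). Part (2) is Proposition~\ref{prop:axis} together with $N_n(0,\sigma)=N_n(-\sigma,0)$. Part (3) follows from Theorem~\ref{thm:quant}(1) with $\Lambda=\max\{-p/q,-q/p\}$.
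\end{proof}

\end{document}
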